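\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Conformally flat connected sums\\ by right-angled reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Kapovich's theorem that every closed smooth
spin 4-manifold is a connected summand of a closed conformally flat manifold.
Once the punctured manifold is immersed in $\R^4$, the construction is
elementary: we remove finitely many round balls and glue together finitely many
copies of what remains.
\end{abstract}

\tableofcontents

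\section{Introduction}

This note contains a simple proof of the following theorem of M.~Kapovich
\cite{Kapovich}.

\begin{thm}\label{main}
For every closed connected smooth spin $4$-manifold $M$ there is a closed
orientable smooth $4$-manifold $N$ such that $M\# N$ carries a conformally flat
Riemannian metric.
\end{thm}

As usual, conformal flatness is meant locally. The model for this result is a
theorem of C.~Taubes \cite{Taubes}: a closed oriented smooth 4-manifold acquires
an anti-self-dual metric after connected sum with sufficiently many copies of
$\overline{\mathbb{CP}^2}$. A 3-dimensional analogue of Theorem \ref{main} is due
to S.~Hwang; see the introduction to \cite{Kapovich}.

The only earlier proof of Theorem \ref{main} known to us is Kapovich's. He
immerses the complement of a disk $D\subset M$ in $\R^4$, cubulates $M$, and
extends the immersion to a PL branched covering $M\to S^4$. He then covers the
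2-dimensional branch locus by round balls with a prescribed nerve, meeting at
angles $\pi/2$ and $\pi/3$. Removing suitable preimages of these balls gives a
Moebius orbifold. Poincar\'e's polyhedron theorem and the virtual
torsion-freeness of the resulting reflection group provide a finite manifold
cover.

We keep from \cite{Kapovich} the immersion, and the idea of removing round balls
and reflecting in their boundaries. There are two changes. First, we do not
extend the immersion over $D$. We cover an entire 3-sphere inside $D$ by balls and
discard what lies behind them, so that no PL topology and no branched covering
are needed. Second, all our angles are right angles. The closed manifold can then
be written down directly, with an explicit atlas, and we need no orbifolds,
discrete groups or torsion-free subgroups. Both changes are made possible by
allowing spheres to be \emph{tangent}. The required balls then come from a single
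lattice, and each point of tangency can be hidden behind eight additional small
balls. As a by-product, the same proof works for almost parallelizable manifolds
of dimension at most eight (Theorem \ref{eight}).

The ingredients have well-known sources. The gluing is the right-angled form of
Davis's reflection trick \cite{Davis,DJ}. The lattice is similar to $D_4$
\cite{CS}, and sphere patterns of this kind arise from the right-angled
hyperbolic polyhedra of \cite{ALR,PV}. Enclosing a compact set by right-angled
walls goes back to Scott \cite{Scott}. Our treatment of tangencies is akin to the
treatment of cusps of less than full rank in \cite[\S 3]{ALR}. The proof of
Theorem \ref{main} uses no results from these works. Beyond basic topology, it
quotes only the immersion theorem, which is also the starting point of
\cite{Kapovich}.

\section{Definitions and notation}

We write $B(c,r)$ for the open Euclidean ball with center $c$ and radius $r$.
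Two Euclidean spheres of radii $r,r'$, with centers at distance $d$, make the same
angle at all their common points. They are orthogonal exactly when
$d^2=r^2+r'^2$. Two distinct tangent spheres have only one common point.

A \emph{Moebius transformation} of $S^4=\R^4\cup\{\infty\}$ is a composition of
inversions in spheres and reflections in hyperplanes. A \emph{Moebius atlas} is
an atlas with values in $S^4$ whose transition maps are locally restrictions of
Moebius transformations. It determines a smooth structure. The metrics pulled
back by its charts are pointwise proportional on overlaps, so a partition of
unity combines them into a conformally flat metric.

\begin{defn}
Let $V$ be a 4-manifold without boundary and $f:V\to\R^4$ an immersion. A
\emph{round ball} in $V$ is a set $B=U\cap f^{-1}(B(c,r))$, where $U\subset V$ is
open, $f|U$ is injective, and $f(U)$ contains the closure of $B(c,r)$. We call
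$\partial B$ a \emph{round sphere}. Angles in $V$ are measured by means of $f$.
\end{defn}

Thus $\overline B$ is compact, and $f$ maps it homeomorphically onto a closed
Euclidean ball. Round balls and angles are unchanged when $f$ is multiplied by a
positive constant. The set on which two continuous lifts of a closed Euclidean
ball agree is both open and closed. Hence
\begin{equation}\label{lifts}
\text{distinct round balls whose closures meet have distinct images.}
\end{equation}

We use the immersion theorem in the following form.

\begin{thm}[Hirsch \cite{Hirsch}; see also Phillips \cite{Phillips}]\label{imm}
A connected, noncompact, parallelizable smooth $n$-manifold without boundary
admits a smooth immersion in $\R^n$.
\end{thm}

\section{Coverings by round balls with orthogonal boundaries}

Let $\Lambda=(2\Z)^4\cup(2\Z+1)^4$ be the lattice of integer vectors whose
coordinates all have the same parity. We call the balls $B(\lambda,\sqrt2)$,
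$\lambda\in\Lambda$, the \emph{lattice balls}.

\begin{lem}\label{lattice}
The lattice balls cover $\R^4\setminus\Z^4$. The boundaries of two distinct
lattice balls are orthogonal, tangent or disjoint.
\end{lem}

\begin{proof}
If a real number $t$ is at distance $s$ from $2\Z$, then it is at distance $1-s$
from $2\Z+1$. We have $s^2+(1-s)^2\le1$, with equality only for $t\in\Z$. Summing
over the coordinates of a point $x\notin\Z^4$ gives
\[
\dist\bigl(x,(2\Z)^4\bigr)^2+\dist\bigl(x,(2\Z+1)^4\bigr)^2<4,
\]
so one of the two terms is less than $2$.

The squared distance $d^2$ between two distinct points of $\Lambda$ is a sum of
four even squares or of four odd squares, hence a positive multiple of $4$. If
$d^2=4$, the spheres are orthogonal. Otherwise $d\ge2\sqrt2$, and they are tangent
or disjoint.
\end{proof}

\begin{prop}\label{cover}
Let $f:V\to\R^4$ be an immersion of a $4$-manifold without boundary, and let
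$\Sigma\subset V$ be compact. There are a finite set $Z\subset V$ and distinct
round balls $B_1,\dots,B_m$ in $V$, with boundaries $S_1,\dots,S_m$, such that:

(a) The set $E=Z\cup B_1\cup\dots\cup B_m$ is open and contains $\Sigma$.

(b) If $i\ne j$ and $S_i,S_j$ have a common point outside $Z$, then they are
orthogonal.
\end{prop}

\begin{proof}
Write $\Sigma$ as a finite union of compact sets $\Sigma_l$, each contained in an
open set $U_l$ on which $f$ is injective. After multiplying $f$ by a large
constant, we may assume that $f(U_l)$ contains the $3$-neighborhood of
$f(\Sigma_l)$ for every $l$. A lattice ball $B'$ has diameter less than $3$, so if
it meets $f(\Sigma_l)$, then $U_l\cap f^{-1}(B')$ is a round ball. Call these
finitely many round balls, and their boundaries, \emph{large}.

By Lemma \ref{lattice}, the large balls cover all but finitely many points of
$\Sigma$. By the same lemma and \eqref{lifts}, two distinct large spheres that
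meet are either orthogonal, or tangent at their only common point. Let $Z$ be the
finite set consisting of the uncovered points of $\Sigma$ and these points of
tangency.

Choose pairwise disjoint open neighborhoods $W_z$ of the points $z\in Z$, so that
$f|W_z$ is injective and $W_z$ misses every large sphere that does not pass
through $z$. Use $v=f-f(z)$ as a coordinate on $W_z$. The normal lines at $z$ to
the large spheres through $z$ are pairwise equal or perpendicular. Hence there is
an orthonormal basis $u_1,\dots,u_4$ such that each of these lines is spanned by
some $u_k$. For sufficiently small $\epsilon>0$, the eight balls
\[
B(\pm\epsilon u_k,\epsilon),\qquad k=1,\dots,4,
\]
define round balls with closures in $W_z$. Call them, and their boundaries,
\emph{small}. These eight spheres pass through $z$, and their normal lines at $z$
are again spanned by the $u_k$. Let $B_1,\dots,B_m$ be all the large and small
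balls, listed without repetition.

The inversion $w=v/|v|^2$ carries the small balls at $z$ to the half-spaces
$\pm\langle w,u_k\rangle>1/(2\epsilon)$, whose union is the exterior of a cube.
The small balls at $z$ therefore cover a punctured neighborhood of $z$. This
proves (a).

For two large spheres, (b) holds by the definition of $Z$. Suppose that $S_i$ is a
small sphere at $z$ and that $x\in S_i\cap S_j$, $x\notin Z$. Since $S_j$ meets
$W_z$, it passes through $z$. The spheres $f(S_i)$ and $f(S_j)$ are distinct by
\eqref{lifts}. They have the two common points $f(x)\ne f(z)$, so they are not
tangent. Their normal lines at $f(z)$ are thus spanned by different vectors $u_k$,
and the spheres are orthogonal.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $D\subset M$ be a smoothly embedded closed 4-disk with center $p$, let
$D_0\subset\Int D$ be a smaller concentric closed disk, and put
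$K=M\setminus\Int D$. The open manifold $M\setminus\{p\}$ is spin and has the
homotopy type of a complex of dimension at most $3$. Since
$\operatorname{Spin}(4)=S^3\times S^3$ is 2-connected, $M\setminus\{p\}$ is
parallelizable. By Theorem \ref{imm} there is an immersion
$f:M\setminus\{p\}\to\R^4$.

\medskip\noindent{\bf Removing the balls.}
Apply Proposition \ref{cover} with $V=\Int D\setminus\{p\}$ and
$\Sigma=\partial D_0$, and set
\[
P=M\setminus(D_0\cup E).
\]
By (a), the set $D_0\cup E=\Int D_0\cup E$ is open, so $P$ is compact. Moreover,
$P$ contains a neighborhood of $K$ that misses all the spheres $S_i$. Let $R_i$
denote the inversion in $f(S_i)$.

For $x\in P$ put $I(x)=\{i:x\in S_i\}$ and $k=|I(x)|$. Since $x\notin Z$, the
spheres $f(S_i)$, $i\in I(x)$, are pairwise orthogonal by (b). An inversion
centered at $f(x)$ turns them into pairwise perpendicular hyperplanes. Follow it
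by a Euclidean isometry taking the images of the corresponding balls to the
half-spaces $\{t_1<0\},\dots,\{t_k<0\}$, and then by the inversion in the unit
sphere, which preserves these half-spaces. The result is a Moebius transformation
$\mu$ with $\mu(f(x))=0$. It conjugates the $R_i$, $i\in I(x)$, to the sign
changes of the coordinates $t_1,\dots,t_k$. In particular, these $R_i$ commute.

The compact set $D_0\cup Z\cup\bigcup_{i\notin I(x)}\overline{B_i}$ does not
contain $x$. We can therefore choose a small open neighborhood $U_x$ of $x$,
disjoint from this set, which $\mu\circ f$ maps diffeomorphically onto a ball
$\Delta$ centered at $0$, in such a way that
\begin{equation}\label{sector}
\mu\circ f(P\cap U_x)=\Delta\cap\{t_1\ge0,\dots,t_k\ge0\}
\end{equation}
and the spheres $S_i$, $i\in I(x)$, correspond to the hyperplanes
$t_1=0,\dots,t_k=0$.

\medskip\noindent{\bf Gluing.}
Let $A=(\Z/2)^m$, and let $A_x\subset A$ be the subgroup of vectors supported on
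$I(x)$. Glue $2^m$ copies of $P$ as follows:
\[
X=(P\times A)/\!\sim,\qquad (x,a)\sim(x,a+b)\quad\text{for } b\in A_x.
\]
The relation is closed because the $S_i$ are closed, so $X$ is compact and
Hausdorff. For $b\in A_x$ let $R^b$ be the product of the commuting inversions
$R_i$ with $b_i=1$. For each $(x,a)\in P\times A$ define
\[
\varphi_{x,a}[y,a+b]=R^b(f(y)),\qquad y\in P\cap U_x,\quad b\in A_x.
\]

We check that these maps form a Moebius atlas on $X$. Since $A_y\subset A_x$ for
$y\in P\cap U_x$, the open set $(P\cap U_x)\times(a+A_x)$ is a union of
equivalence classes, and its image in $X$ is open. The $2^k$ reflected copies of
the sector \eqref{sector} fill $\Delta$, and in these coordinates we see that
$R^b(f(y))=R^{b'}(f(y'))$ exactly when $y=y'$ and $b-b'\in A_y$. Hence
$\varphi_{x,a}$ is a well-defined continuous bijection onto the open set
$\mu^{-1}(\Delta)$. Its inverse is continuous on each of the finitely many
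relatively closed sectors, so it is a homeomorphism.

If $[y,c]$ lies in the domain of $\varphi_{x,a}$, then $c-a\in A_x$, and the
definition gives
\begin{equation}\label{transition}
\varphi_{x,a}=R^{c-a}\circ\varphi_{y,c}\qquad\text{near }[y,c].
\end{equation}
Thus any two charts defined at $[y,c]$ differ near that point by a Moebius
transformation. Orient the domain of $\varphi_{x,a}$ by $(-1)^{a_1+\dots+a_m}$
times the pulled-back orientation. Since each $R_i$ reverses orientation,
\eqref{transition} shows that these orientations agree on overlaps. Consequently
$X$ is a closed orientable conformally flat 4-manifold.

\medskip\noindent{\bf The connected sum.}
The map $x\mapsto[x,0]$ is injective. Near a point $x$ with $I(x)=\emptyset$ it is
a local diffeomorphism, because $\varphi_{x,0}[y,0]=f(y)$. It therefore embeds a
neighborhood of $K$ smoothly in $X$. Identify $K$ with its image, and let $X_0$ be
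the component of $X$ containing it, oriented compatibly with $K\subset M$. The
compact oriented manifold $X_0\setminus\Int K$ has boundary
$\partial K=\partial D$. Attach a copy of $D$ to it by the identity map of this
sphere, and call the resulting closed orientable manifold $N$. Then
\[
X_0=(M\setminus\Int D)\cup_{\partial D}(N\setminus\Int D)=M\# N,
\]
and the theorem is proved. \qed

\bigskip
A change of lattice extends the result to some higher dimensions.

\begin{thm}\label{eight}
Let $M$ be a closed connected smooth $n$-manifold, $2\le n\le8$, such that the
complement of a point in $M$ is parallelizable. Then $M\# N$ is conformally flat
for some closed orientable smooth $n$-manifold $N$.
\end{thm}

\begin{proof}
The argument above applies, with $2n$ small balls in place of eight, once we have
a substitute for the lattice balls. We need a locally finite family of open balls
in $\R^n$, of diameter less than $3$, which covers all but a locally finite set of
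points and whose boundaries are pairwise orthogonal, tangent or disjoint.

The lattice $E_8\subset\R^8$ is even and integral, every point of $\R^8$ is within
distance $1$ of it, and it contains the eight pairwise orthogonal vectors
$e_{2j-1}\pm e_{2j}$ of squared length $2$ \cite[Ch.~4, \S 8.1]{CS}. Identify
$\R^n$ with the orthogonal complement of $8-n$ of these vectors,
$\alpha_1,\dots,\alpha_{8-n}$. Take the nonempty balls $B(\lambda,1)\cap\R^n$,
$\lambda\in E_8$. An uncovered point maximizes the distance to the center of a
Voronoi cell containing it, so it is a vertex of that cell. Such points form a
locally finite set.

The component of $\lambda$ normal to $\R^n$ is
$\nu=\frac12\sum_j\langle\lambda,\alpha_j\rangle\alpha_j$. If $B(\lambda,1)$ meets
$\R^n$, then $|\nu|<1$, so $\nu$ is $0$ or some $\pm\alpha_j/2$. The intersection
has radius $r$, where $r^2=1-|\nu|^2$. For two distinct balls of the family, with
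centers at distance $d$,
\[
q:=d^2-r^2-r'^2=|\lambda-\lambda'|^2-2+2\langle\nu,\nu'\rangle.
\]
If $\langle\nu,\nu'\rangle=0$, then $q=0$ or $q\ge2\ge2rr'$. Otherwise
$r^2=r'^2=\frac12$ and $q=d^2-1$ is an odd integer. The balls are distinct, so
$d>0$ and $q\ge1=2rr'$. In every case either $d^2=r^2+r'^2$ or $d\ge r+r'$, as
required.
\end{proof}

\end{document}
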